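\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\PP}{\mathcal{P}^2(\mathbb{R}^d)}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\LD}{\operatorname{LD}}

\title{A short proof of the viscosity characterization of minimal time in the space of probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
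\maketitle

\begin{abstract}
Averboukh and Kolpakova proved that the Kruzhkov transform of the minimal time function of a controlled nonlocal continuity equation is the unique discontinuous viscosity solution of a Dirichlet problem in the Wasserstein space. We give a short, self-contained proof of this theorem and of the underlying comparison principle. It rests on the fact that a velocity field sends step functions to step functions, and it needs neither a moment gauge function nor the differential calculus of the Wasserstein distance. The proof dispenses with one of the three original hypotheses. It also works for square-integrable variations, which answers a question of those authors.

\medskip\noindent\textbf{MSC:} 49L25, 49J52, 49J20, 35R15.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns a continuum of identical interacting particles steered by one common control. Their distribution obeys a nonlocal continuity equation, and it has to be brought to a given closed set of measures as fast as possible. No controllability is assumed, so the minimal time may be infinite or discontinuous.

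The main theorem of Averboukh and Kolpakova \cite[\S\S5--6]{AK} has two parts. One is a comparison principle for bounded semicontinuous sub- and supersolutions of the associated Hamilton--Jacobi equation. The other identifies the Kruzhkov transform of the minimal time as the unique viscosity solution of the Dirichlet problem. We reprove both parts with the original definitions (Theorems~\ref{th:comparison} and~\ref{th:main}). The additional first-moment growth bound on the dynamics assumed in \cite{AK} is not needed. Moreover, both parts remain true when variations and subgradients are taken in $L^2$, a point left open at the end of \cite[\S4]{AK}.

The difficulty lies at the boundary. Two semicontinuous functions that are ordered on the boundary need not be almost ordered at pairs of nearby points. After doubling the variables, one therefore needs the maximum points to accumulate, although the Wasserstein space is not locally compact. In \cite{AK} this is achieved by a specially constructed superquadratic moment, whose gradient need not be square-integrable.

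We instead write measures as images $X\sharp\mu$ of one measure $\mu$, with $X\in L^2(\mu)$. If $X$ is constant on the cells of a finite partition, then so is its velocity. Hence the distances from $X$ to such finite-dimensional spaces can be built into a sequence of Hilbert norms, and the dynamics obeys the same linear bound in all of them. The logarithm of this norm then serves as a single penalty: it confines the two points, brings them together and makes them accumulate. This replaces the construction and differentiation of the gauge function, the superdifferentiability of $W_2^2$, the compactness criterion in the Wasserstein space, and the proof that the doubling penalty tends to zero. In the existence part we penalize the distance to the target instead of enlarging the target. The resulting functions are subsolutions as they stand, and one limit passage gives their convergence, the lower semicontinuity of the value and an optimal control.

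Let us place the argument in the literature. The notion of solution goes back to the envelope and minimax solutions of \cite{Bardi,Subbotin}, and approximation by problems with continuous costs is classical in that theory. Square-integrable variations of measures appear in \cite{CQ}. Finite-horizon problems for continuity equations are treated by Ekeland-type principles in \cite{AJZ,AV}. Recent comparison results in the Wasserstein space include \cite{BCS}, where the penalty is adapted to the Hamiltonian, and \cite{BL}, which extends Stegall's lemma. Variational principles supply maximum points, but they do not supply the accumulation needed here.

Several of our tools are borrowed. Lifting to $L^2$ is due to Lions; see \cite{GT}. Perturbed optimization in comparison proofs comes from \cite{CL}, and logarithmic penalties are a standard way to handle linear growth. Lemma~\ref{lm:var} is a form of the Borwein--Preiss principle \cite{BP}; we include its proof. Step functions represent finite particle systems in, for instance, \cite{GMS}. Recovering compactness by penalizing the distance to a finite-dimensional subspace is familiar from weak fuzzy sum rules in nonsmooth analysis \cite{BZ}. Our contribution is the sequence of norms~\eqref{eq:norm} with the uniform bound~\eqref{eq:key}.

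Section~\ref{sect:prel} fixes the notation. Section~\ref{sect:problem} describes the control problem and its penalization, and Section~\ref{sect:dirichlet} recalls the notion of solution. Comparison is proved in Section~\ref{sect:comparison} and the characterization in Section~\ref{sect:char}. Two routine proofs are placed in the appendices.

\section{Preliminaries}\label{sect:prel}

We write $\PP$ for the Borel probabilities on $\rd$ such that $\varsigma^2(m)\triangleq\int|x|^2m(dx)<\infty$, and $W_2$ for the quadratic Wasserstein distance. The image of a measure $\pi$ under a map $X$ is $X\sharp\pi$. By the definition of $W_2$,
\begin{equation}\label{eq:W2}
W_2(X\sharp\pi,Y\sharp\pi)\le\|X-Y\|_{L^2(\pi)}
\end{equation}
for any probability $\pi$ and any $X,Y\in L^2(\pi)$. Here and below, $L^2$ spaces consist of $\rd$-valued maps.

Put $a(x)\triangleq(1+|x|^2)^{1/2}$ and $\langle s,F\rangle_m\triangleq\int\langle s(x),F(x)\rangle\,m(dx)$. Two spaces of Borel maps $\rd\to\rd$ are attached to $m\in\PP$ in \cite{AK}.
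\begin{itemize}
\item $\SL(m)$ consists of the maps $F$ with $|F|\le Ca$ $m$-a.e.\ for some constant $C$. Convergence in $\SL(m)$ means $m$-a.e.\ convergence with a common constant $C$.
\item $\LD(m)$ consists of the maps $s$ with $\int|s|\,a\,dm<\infty$.
\end{itemize}
We have $\SL(m)\subset L^2(m)\subset\LD(m)$. By dominated convergence, convergence in $\SL(m)$ implies convergence in $L^2(m)$.

Let $U$ be a compact metric space. A relaxed control is a measure $\xi$ on $[0,+\infty)\times U$ whose first marginal is the Lebesgue measure. The set $\mathcal U$ of relaxed controls carries the narrow convergence of the restrictions to every $[0,T]\times U$. It is sequentially compact by Prokhorov's theorem and a diagonal argument.

\section{Statement of the problem}\label{sect:problem}

For $\xi\in\mathcal U$ with disintegration $\xi(du|t)\,dt$, consider the equation
\begin{equation}\label{eq:dyn}
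\partial_tm(t)+\operatorname{div}\Big(\int_Uf(x,m(t),u)\,\xi(du|t)\;m(t)\Big)=0,\qquad m(0)=\mu\in\PP .
\end{equation}
Only two conditions are placed on the dynamics.

\begin{hypothesis}\label{hyp1}
The map $f:\rd\times\PP\times U\to\rd$ is continuous.
\end{hypothesis}

\begin{hypothesis}\label{hyp2}
For some $L>0$ and all values of the arguments,
\[
|f(x_1,m_1,u)-f(x_2,m_2,u)|\le L\big(|x_1-x_2|+W_2(m_1,m_2)\big).
\]
\end{hypothesis}

With $C_0\triangleq\max_{u\in U}|f(0,\delta_0,u)|$, they give
\begin{equation}\label{eq:growth}
|f(x,m,u)|\le C_0+L\big(|x|+\varsigma(m)\big).
\end{equation}

The formulation of the problem presupposes the standard well-posedness of~\eqref{eq:dyn}, which we take as given. There is a unique distributional solution $m(\cdot)=m(\cdot;\mu,\xi)$ in $C([0,+\infty);\PP)$, and it is transported by its characteristics (see \cite[Proposition~8.1.8]{AGS}):
\begin{equation}\label{eq:flow}
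m(t)=X_t\sharp\mu,\qquad X_t(y)=y+\int_{[0,t]\times U}f(X_r(y),m(r),u)\,\xi(d(r,u)).
\end{equation}
By uniqueness, tails and concatenations of trajectories are again trajectories.

Fix a closed target $M\subset\PP$ and put $G\triangleq\PP\setminus M$. Thus $G$ is open and $\partial G\subset M$. The value function is
\[
\Val(\mu)\triangleq\inf\{t\ge0:\ m(t;\mu,\xi)\in M\text{ for some }\xi\in\mathcal U\},\qquad\inf\varnothing=+\infty .
\]

\subsection{Properties of the value function}

We need two facts about trajectories. Both follow from Gronwall's inequality and are proved in Appendix~\ref{app:controls}.

\begin{proposition}\label{prop:traj}
\textup{(a)} The map $(t,\mu,\xi)\mapsto m(t;\mu,\xi)$ is sequentially continuous.

\textup{(b)} Given $\mu$ and $\xi$, there are a probability $\zeta$ on $U$, numbers $h_n\downarrow0$ and maps $F_n\in\SL(\mu)$ such that
\[
m(h_n;\mu,\xi)=(\Id+h_nF_n)\sharp\mu,\qquad F_n\to\int_Uf(\cdot,\mu,u)\,\zeta(du)\ \text{ in }\SL(\mu).
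\]
For the constant control $\xi(\cdot|t)\equiv\delta_u$ one can take $\zeta=\delta_u$.
\end{proposition}

Let $\varrho(m)\triangleq\min\{1,\dist(m,M)\}$. For natural $k$, define the penalized value
\[
V_k(\mu)\triangleq\inf\big\{t+k\varrho(m(t;\mu,\xi)):\ t\ge0,\ \xi\in\mathcal U\big\}.
\]
Clearly $0\le V_k\le\Val$. As an infimum of continuous functions, $V_k$ is upper semicontinuous.

\begin{proposition}\label{prop:value}
The function $\Val$ is lower semicontinuous, and $V_k\to\Val$ pointwise. If $\Val(\mu)<\infty$, then $m(\Val(\mu);\mu,\xi)\in M$ for some $\xi\in\mathcal U$.
\end{proposition}

\begin{proof}
Let $\mu_k\to\mu$, and suppose that $\theta\triangleq\liminf_kV_k(\mu_k)$ is finite. Choose $t_k$ and $\xi_k$ with
\[
t_k+k\varrho(m(t_k;\mu_k,\xi_k))\le V_k(\mu_k)+1/k .
\]
Along a subsequence, the right-hand side tends to $\theta$, $t_k\to t\le\theta$ and $\xi_k\to\xi$. By Proposition~\ref{prop:traj}(a), $\varrho(m(t;\mu,\xi))=0$. Hence $m(t;\mu,\xi)\in M$ and $\Val(\mu)\le t\le\theta$. Whether or not $\theta$ is finite, we conclude that
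\[
\Val(\mu)\le\liminf_kV_k(\mu_k)\le\liminf_k\Val(\mu_k).
\]
This is lower semicontinuity. Taking $\mu_k\equiv\mu$ gives $V_k(\mu)\to\Val(\mu)$, and also $t=\Val(\mu)$ when this value is finite.
\end{proof}

\subsection{Dynamic programming inequalities}

A trajectory issued from $m(h;\mu,\xi)$ can be appended to the one that leads there from $\mu$. Therefore
\begin{equation}\label{eq:dp1}
V_k(m(h;\mu,\xi))\ge V_k(\mu)-h\qquad\text{for all }\mu,\ \xi\text{ and }h\ge0 .
\end{equation}
If $\mu\in G$, then $\Val(\mu)>0$ by the last assertion of Proposition~\ref{prop:value}, and there is a control $\xi$ with
\begin{equation}\label{eq:dp2}
\Val(m(h;\mu,\xi))\le\Val(\mu)-h\qquad\text{for }0\le h<\Val(\mu).
\end{equation}
Indeed, if $\Val(\mu)<\infty$, take the control from that proposition and follow its tail. Otherwise any control will do.

\section{The Dirichlet problem for the Hamilton--Jacobi equation}\label{sect:dirichlet}

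For $s\in\LD(m)$, let $H(m,s)\triangleq\inf_{u\in U}\langle s,f(\cdot,m,u)\rangle_m$. The problem under study is
\begin{align}
H(m,\nabla\phi(m))+1-\phi(m)&=0,\qquad m\in G,\label{eq:hj}\\
\phi(m)&=0,\qquad m\in\partial G.\label{eq:bc}
\end{align}
The next two definitions are those of \cite[\S4]{AK}.

\begin{definition}\label{def:diff}
Let $\phi:\cl G\to\mathbb R$ and $m\in G$. The superdifferential $\partial^+\phi(m)$ is the set of $s\in\LD(m)$ such that
\[
\limsup_{n\to\infty}\frac{\phi((\Id+h_nF_n)\sharp m)-\phi(m)}{h_n}\le\langle s,F\rangle_m
\]
whenever $0<h_n\to0$ and $F_n\to F$ in $\SL(m)$. The subdifferential is $\partial^-\phi(m)\triangleq-\partial^+(-\phi)(m)$.
\end{definition}

\begin{definition}\label{def:sol}
Let $\phi:\cl G\to\mathbb R$ be bounded.
\begin{itemize}
\item It is a \emph{subsolution} of~\eqref{eq:hj} if it is upper semicontinuous and $\phi(m)\le1+H(m,s)$ for all $m\in G$, $s\in\partial^+\phi(m)$.
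\item It is a \emph{supersolution} of~\eqref{eq:hj} if it is lower semicontinuous and $\phi(m)\ge1+H(m,s)$ for all $m\in G$, $s\in\partial^-\phi(m)$.
\item It is a \emph{viscosity solution} of~\eqref{eq:hj},~\eqref{eq:bc} if it is a supersolution vanishing on $\partial G$ and, on $G$, it is the pointwise limit of a sequence of subsolutions vanishing on $\partial G$.
\end{itemize}
\end{definition}

Replacing both $\LD(m)$ and $\SL(m)$ in Definition~\ref{def:diff} by $L^2(m)$, with norm convergence, gives sets $\partial_2^\pm\phi(m)\subset\partial^\pm\phi(m)$. Using these sets in Definition~\ref{def:sol} defines \emph{$L^2$-subsolutions}, \emph{$L^2$-supersolutions} and \emph{$L^2$-solutions}. By the inclusion, each notion in Definition~\ref{def:sol} implies its $L^2$ counterpart. We prove comparison for the weaker notions and existence for the stronger one.

\section{Comparison principle}\label{sect:comparison}

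\begin{theorem}\label{th:comparison}
Let $\phi_1$ be a subsolution and $\phi_2$ a supersolution of~\eqref{eq:hj}, possibly only in the $L^2$ sense. If $\phi_1\le\phi_2$ on $\partial G$, then $\phi_1\le\phi_2$ on $\cl G$.
\end{theorem}

\begin{corollary}\label{cor:unique}
Problem~\eqref{eq:hj},~\eqref{eq:bc} has at most one $L^2$-solution, and hence at most one viscosity solution.
\end{corollary}

Indeed, given two solutions, the subsolutions approximating either one lie below the other.

We use two lemmas. The short proof of the first is in Appendix~\ref{app:var}.

\begin{lemma}\label{lm:var}
Let $\mathcal D$ be a nonempty closed subset of the ball $\{\|z\|\le R\}$ in a Hilbert space. Let $\Phi:\mathcal D\to\mathbb R$ be bounded and upper semicontinuous, and let $\delta>0$. Then there is a point $c$ with $\|c\|\le R$ such that $\Phi-\delta\|\cdot-c\|^2$ attains its maximum on $\mathcal D$.
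\end{lemma}

The second lemma restates the viscosity inequalities in a Hilbert space. Given $\mu\in\PP$, let $E\triangleq L^2(\mu)$, with norm $\|\cdot\|$, and define $b_u:E\to E$ by
\[
b_u(X)\triangleq f(X(\cdot),X\sharp\mu,u).
\]
From~\eqref{eq:W2}, \eqref{eq:growth} and Hypothesis~\ref{hyp2},
\begin{equation}\label{eq:b}
\|b_u(X)\|\le C_0+2L\|X\|,\qquad\|b_u(X)-b_u(Y)\|\le2L\|X-Y\|.
\end{equation}

\begin{lemma}\label{lm:lift}
Let $\phi_1,\phi_2$ be as in Theorem~\ref{th:comparison}, let $\psi:E\to\mathbb R$ be Fr\'echet differentiable, and let $X\in E$ satisfy $m\triangleq X\sharp\mu\in G$. If $X'\mapsto\phi_1(X'\sharp\mu)-\psi(X')$ has a local maximum at $X$, then
\[
\phi_1(m)\le1+\inf_{u\in U}D\psi(X)[b_u(X)].
\]
At a local minimum of $X'\mapsto\phi_2(X'\sharp\mu)-\psi(X')$, the reverse inequality holds for $\phi_2(m)$.
\end{lemma}

\begin{proof}
The map $F\mapsto F\circ X$ is a linear isometry of $L^2(m)$ into $E$. So there is $s\in L^2(m)$ with $\langle s,F\rangle_m=D\psi(X)[F\circ X]$ for all $F\in L^2(m)$. In particular, $H(m,s)=\inf_uD\psi(X)[b_u(X)]$. Since $(\Id+F)\sharp m=(X+F\circ X)\sharp\mu$, the local maximum gives
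\[
\phi_1((\Id+F)\sharp m)-\phi_1(m)\le\langle s,F\rangle_m+o(\|F\|_{L^2(m)}).
\]
Thus $s\in\partial_2^+\phi_1(m)$, and the claim follows. At a local minimum we get $s\in\partial_2^-\phi_2(m)$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comparison}]
Suppose that $\phi_1(\mu)-\phi_2(\mu)=3\varkappa>0$ for some $\mu\in G$. We work in $E=L^2(\mu)$.

\medskip\noindent\textit{Step 1. The norms.}
Simple functions are dense in $E$. Hence there is a sequence of finite Borel partitions of $\rd$, each refining the previous one, such that $\dist^2(\Id,E_n)\le2^{-n}$. Here $E_n\subset E$ is the finite-dimensional space of maps that are constant on each cell of the $n$th partition. Let $Q_n$ be the orthogonal projection onto $E_n^\perp$, so that $\|Q_nX\|=\dist(X,E_n)$ is non-increasing in $n$.

For $X\in E$, the map $Z\triangleq X-Q_nX$ is constant on the cells. So is $f(Z(\cdot),X\sharp\mu,u)$, and therefore
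\begin{equation}\label{eq:Q}
\|Q_nb_u(X)\|\le\|b_u(X)-f(Z(\cdot),X\sharp\mu,u)\|\le L\|Q_nX\|.
\end{equation}
For $z=(X,Y)\in E\times E$ and natural $k$, put $B_u(z)\triangleq(b_u(X),b_u(Y))$ and
\begin{equation}\label{eq:norm}
\|z\|_k^2\triangleq\|X\|^2+k\|X-Y\|^2+\sum_{n=1}^k\|Q_nX\|^2 .
\end{equation}
Each $\|\cdot\|_k$ is a Hilbert norm equivalent to the product norm. The point $\hat z\triangleq(\Id,\Id)$ satisfies $\|\hat z\|_k^2\le\varsigma^2(\mu)+1$. By~\eqref{eq:b}, \eqref{eq:Q} and the triangle inequality in $\mathbb R^{k+2}$,
\begin{equation}\label{eq:key}
\|B_u(z)\|_k\le C_0+2L\|z\|_k\qquad\text{for all }k,\ z,\ u .
\end{equation}

\noindent\textit{Step 2. Maximum points.}
By~\eqref{eq:W2}, the set $\mathcal D\triangleq\{(X,Y):X\sharp\mu,\,Y\sharp\mu\in\cl G\}$ is closed, and the bounded function
\[
w(X,Y)\triangleq\phi_1(X\sharp\mu)-\phi_2(Y\sharp\mu)
\]
is upper semicontinuous on it. Also $w(\hat z)=3\varkappa$. Fix first $\beta>0$ and then $R>0$, both independent of $k$, so that
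\[
\beta\ln(2+\varsigma^2(\mu))\le\varkappa,\qquad\beta(C_0+4L)<\varkappa,\qquad\beta\ln(1+R^2)=\sup_{\mathcal D}w .
\]
Then $\hat z$ lies in $\mathcal D_k\triangleq\{z\in\mathcal D:\|z\|_k\le R\}$. Apply Lemma~\ref{lm:var} in the norm $\|\cdot\|_k$ with $\delta=1/k$. It gives $c_k$ with $\|c_k\|_k\le R$ and a point $z_k=(X_k,Y_k)$ that maximizes $w-\psi_k$ over $\mathcal D_k$, where
\[
\psi_k(z)\triangleq\beta\ln(1+\|z\|_k^2)+\frac1k\|z-c_k\|_k^2 .
\]
For $k\ge4R^2/\varkappa$ we have $\psi_k(\hat z)\le2\varkappa$, and so $w(z_k)-\psi_k(z_k)\ge\varkappa$. Since $\psi_k\ge0$, and by the choice of $R$, this implies
\begin{equation}\label{eq:max}
w(z_k)\ge\varkappa,\qquad\|z_k\|_k<R .
\end{equation}

\noindent\textit{Step 3. The maximum points avoid the boundary.}
From~\eqref{eq:norm} and~\eqref{eq:max},
\[
\|X_k\|\le R,\qquad\|X_k-Y_k\|\le R/\sqrt k,\qquad\|Q_nX_k\|\le R/\sqrt n\quad(n\le k).
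\]
So, for each $n$, all but finitely many $X_k$ lie within $R/\sqrt n$ of a bounded subset of the finite-dimensional space $E_n$. The sequence $\{X_k\}$ is thus totally bounded, and along a subsequence $X_k$ and $Y_k$ converge to the same $\bar X\in E$. Then $(\bar X,\bar X)\in\mathcal D$ and $w(\bar X,\bar X)\ge\varkappa$. As $\phi_1\le\phi_2$ on $\partial G$, the measure $\bar X\sharp\mu$ lies in the open set $G$. Hence $X_k\sharp\mu$ and $Y_k\sharp\mu$ lie in $G$ for infinitely many $k$. For these $k$, the point $z_k$ is interior to $\mathcal D_k$.

\medskip\noindent\textit{Step 4. The contradiction.}
For such $k$, apply Lemma~\ref{lm:lift} to $\phi_1$ with the test function $\psi_k(\cdot,Y_k)$, and to $\phi_2$ with the test function $-\psi_k(X_k,\cdot)$. Subtracting the two inequalities gives
\[
w(z_k)\le\inf_uD_X\psi_k(z_k)[b_u(X_k)]+\sup_uD_Y\psi_k(z_k)[b_u(Y_k)]\le\sup_uD\psi_k(z_k)[B_u(z_k)].
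\]
Write $r\triangleq\|z_k\|_k$. The Cauchy--Schwarz inequality, \eqref{eq:key} and~\eqref{eq:max} yield
\[
\varkappa\le\Big(\frac{2\beta r}{1+r^2}+\frac{4R}{k}\Big)(C_0+2Lr)\le\beta(C_0+4L)+\frac{4R(C_0+2LR)}{k}.
\]
For large $k$ this contradicts the choice of $\beta$.
\end{proof}

\section{Characterization of the value function}\label{sect:char}

Let $\phi\triangleq1-e^{-\Val}$ on $\cl G$ be the Kruzhkov transform of the value, with $e^{-\infty}=0$.

\begin{theorem}\label{th:main}
Under Hypotheses~\ref{hyp1} and~\ref{hyp2}, $\phi$ is the unique viscosity solution of~\eqref{eq:hj},~\eqref{eq:bc}. It is also the unique $L^2$-solution.
\end{theorem}

\begin{proof}
Put $\phi^k\triangleq1-e^{-V_k}$. The functions $\phi$ and $\phi^k$ take values in $[0,1]$ and vanish on $\partial G\subset M$. Each $\phi^k$ is upper semicontinuous. By Proposition~\ref{prop:value}, $\phi$ is lower semicontinuous and $\phi^k\to\phi$ pointwise. In view of Corollary~\ref{cor:unique}, only the viscosity inequalities remain to be checked. Fix $\mu\in G$.

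\medskip\noindent\textit{Step 1. $\phi$ is a supersolution.}
Let $s\in\partial^-\phi(\mu)$. For the control in~\eqref{eq:dp2} and small $h>0$,
\[
\phi(m(h;\mu,\xi))-\phi(\mu)\le(e^h-1)(\phi(\mu)-1).
\]
Take $h=h_n$ from Proposition~\ref{prop:traj}(b), divide by $h_n$ and let $n\to\infty$. Fubini's theorem and Definition~\ref{def:diff} give
\[
H(\mu,s)\le\Big\langle s,\int_Uf(\cdot,\mu,u)\,\zeta(du)\Big\rangle_\mu\le\phi(\mu)-1 .
\]

\noindent\textit{Step 2. Each $\phi^k$ is a subsolution.}
Let $s\in\partial^+\phi^k(\mu)$ and $u\in U$, and let $\xi$ be the constant control $u$. By~\eqref{eq:dp1},
\[
\phi^k(m(h;\mu,\xi))-\phi^k(\mu)\ge(e^h-1)(\phi^k(\mu)-1).
\]
The same limit passage, now with $\zeta=\delta_u$, gives $\langle s,f(\cdot,\mu,u)\rangle_\mu\ge\phi^k(\mu)-1$. Taking the infimum over $u$, we obtain $H(\mu,s)\ge\phi^k(\mu)-1$.
\end{proof}

\appendix

\section{Properties of relaxed controls}\label{app:controls}

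\begin{proof}[Proof of Proposition~\ref{prop:traj}]
Fix $\mu$, $\xi$ and $T>0$. In the notation of~\eqref{eq:flow}, put $g(r,y,u)\triangleq f(X_r(y),m(r),u)$. This function is continuous in $(r,u)$. Since $\varsigma(m(\cdot))$ is bounded on $[0,T]$, estimate~\eqref{eq:growth} and Gronwall's inequality give a constant $C$ such that
\begin{equation}\label{eq:g}
|g(r,y,u)|\le Ca(y)\qquad\text{on }[0,T]\times\rd\times U .
\end{equation}

(a) Let $\mu_n\to\mu$ and $\xi_n\to\xi$, with trajectories $m_n(t)=X_t^n\sharp\mu_n$. Choose couplings $\pi_n$ of $\mu_n$ and $\mu$ with $\int|y'-y|^2\pi_n(d(y',y))\to0$. Define
\[
e_n(t)\triangleq\|X^n_t(y')-X_t(y)\|_{L^2(\pi_n)},\qquad
\rho_n(t)\triangleq\Big\|\int_{[0,t]\times U}g(r,\cdot,u)\,(\xi_n-\xi)(d(r,u))\Big\|_{L^2(\mu)} .
\]
Then $e_n(0)\to0$, and $W_2(m_n(t),m(t))\le e_n(t)$ by~\eqref{eq:W2}. Subtract the two equations~\eqref{eq:flow}. Hypothesis~\ref{hyp2} and Minkowski's inequality give
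\[
e_n(t)\le e_n(0)+\rho_n(t)+2L\int_0^te_n(r)\,dr .
\]
For each $t\le T$, narrow convergence, \eqref{eq:g} and dominated convergence show that $\rho_n(t)\to0$. By~\eqref{eq:g} the functions $\rho_n$ have a common Lipschitz constant, so this convergence is uniform on $[0,T]$. By Gronwall's inequality, $e_n\to0$ uniformly on $[0,T]$. Together with the continuity of $m(\cdot)$, this proves (a).

(b) For $0<h\le T$, set
\[
F_h(y)\triangleq\frac1h\int_{[0,h]\times U}g(r,y,u)\,\xi(d(r,u)),\qquad\zeta_h(\cdot)\triangleq\frac1h\,\xi([0,h]\times\cdot\,).
\]
Then $m(h)=(\Id+hF_h)\sharp\mu$ and $|F_h|\le Ca$. Since $U$ is compact, the probabilities $\zeta_{h_n}$ converge narrowly to some $\zeta$ along a sequence $h_n\downarrow0$. For each $y$, we have $g(r,y,u)\to f(y,\mu,u)$ uniformly in $u$ as $r\to0$. Hence $F_{h_n}(y)\to\int_Uf(y,\mu,u)\,\zeta(du)$. For the constant control $u$, every $\zeta_h$ equals $\delta_u$.
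\end{proof}

\section{The variational lemma}\label{app:var}

\begin{proof}[Proof of Lemma~\ref{lm:var}]
We use the iteration of \cite{BP}. Start from $\Phi_1\triangleq\Phi$. Given $\Phi_n$, choose $z_n\in\mathcal D$ with $\Phi_n(z_n)\ge\sup_{\mathcal D}\Phi_n-4^{-n}$, and put $\Phi_{n+1}\triangleq\Phi_n-\delta2^{-n}\|\cdot-z_n\|^2$. Since $\Phi_{n+1}(z_n)=\Phi_n(z_n)$,
\[
\Phi_{n+1}(z_{n+1})\ge\Phi_n(z_n)-4^{-n}\ge\Phi_n(z_{n+1})-2\cdot4^{-n}.
\]
This means that $\delta\|z_{n+1}-z_n\|^2\le2^{1-n}$, so $z_n$ converges to some $\bar z\in\mathcal D$. Let $c\triangleq\sum_{n\ge1}2^{-n}z_n$; then $\|c\|\le R$. The functions $\Phi_n$ converge uniformly on $\mathcal D$ to
\[
\Phi-\delta\sum_{n\ge1}2^{-n}\|\cdot-z_n\|^2=\Phi-\delta\|\cdot-c\|^2+\mathrm{const}.
\]
Thus $\{z_n\}$ is a maximizing sequence for this upper semicontinuous function, and $\bar z$ is a maximum point.
\end{proof}

\end{document}
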